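\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Var}{Var}

\title{Sharp asymptotics in the Friedgut--Kalai threshold theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $A\subseteq\{0,1\}^n$ is symmetric if it is invariant under a transitive group of coordinate permutations. Friedgut and Kalai proved that the $p$-biased measure of a symmetric increasing family rises from $\varepsilon$ to $1-\varepsilon$ over an interval of length $O(\log(1/\varepsilon)/\log n)$, and Rossignol asked for the optimal bound. For every fixed $0<\varepsilon<1/2$, we prove that the largest possible length is
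\[
\frac{1+o(1)}{e\log n}\,\log\frac{\log\varepsilon}{\log(1-\varepsilon)}.
\]
More generally, we find the asymptotic maximum for every location of the threshold and every pair of levels. The answer cannot be obtained by integrating a lower bound for the slope in terms of the bias and the measure. The proof first establishes a sharp inequality for functions of three-valued random variables, by a slicing induction modelled on Zeng's work on the Kleitman--West problem. Two random restrictions then reduce a general family with small influences to this model.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mu_p$ be the product measure on $\{0,1\}^n$ under which each coordinate equals $1$ with probability $p$. A family $A\subseteq\{0,1\}^n$ is increasing if $x\in A$ and $x\le y$ imply $y\in A$. It is symmetric if it is invariant under a transitive group of permutations of the coordinates. When $A$ is increasing and nontrivial, the map $p\mapsto\mu_p(A)$ is an increasing bijection of $[0,1]$, whose inverse we denote by $p_A$. For $0<\varepsilon<1/2$, define
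\[
\tau(A,\varepsilon)=p_A(1-\varepsilon)-p_A(\varepsilon),
\qquad
T_n(\varepsilon)=\max_A\tau(A,\varepsilon),
\]
where $A$ ranges over the nontrivial symmetric increasing families in $\{0,1\}^n$. The number $\tau(A,\varepsilon)$ is the threshold width of $A$. A sequence of families $A_n$ has its threshold at $r$ if $p_{A_n}(1/2)\to r$. All logarithms are natural.

Friedgut and Kalai~\cite{FK} proved in 1996 that $T_n(\varepsilon)$ has order $1/\log n$ for fixed $\varepsilon$. Rossignol~\cite{Ros} later obtained
\begin{equation}\label{eq:ros}
T_n(\varepsilon)\le\frac{1+o(1)}{\log n}\,\log\frac{1-\varepsilon}{\varepsilon}.
\end{equation}
At the end of~\cite[Section~5]{Ros}, he asked whether this bound is optimal, and posed the problem of finding the optimal bound when the threshold is at $1/2$.

\begin{problem}[Rossignol]\label{prob}
For fixed $0<\varepsilon<1/2$, determine the asymptotically optimal upper bound for the threshold width of a symmetric increasing family, both in general and for families with threshold at $1/2$.
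\end{problem}

We identify a family with its indicator function $f$. The influence $I_i(f)$ at bias $p$ is the $\mu_p$-probability that flipping coordinate $i$ changes $f$. We write $I_S(f)=\sum_{i\in S}I_i(f)$, and $I(f)$ for the sum of all influences. For increasing $f$, the Margulis--Russo formula states that $\frac{d}{dp}\mu_p(f)=I(f)$.

\subsection{Historical background}

Russo~\cite{Russo} showed that an increasing family with small influences has a narrow threshold. The order of magnitude comes from the theorem of Kahn, Kalai and Linial~\cite{KKL}, extended to product spaces in~\cite{BKKKL}. Talagrand~\cite{Tal} and Friedgut and Kalai~\cite{FK} proved estimates which give, for every symmetric increasing $A$ and an absolute constant $c>0$,
\begin{equation}\label{eq:FK}
\frac{d}{dp}\mu_p(A)\ge\frac{c\log n}{p(1-p)\log\frac{2}{p(1-p)}}\,\mu_p(A)\bigl(1-\mu_p(A)\bigr).
\end{equation}
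The tribes family of Ben-Or and Linial~\cite{BL} shows that the factor $\log n$ cannot be improved.

Subsequent work concerned the constant. As recorded in~\cite{Ros}, the argument of Friedgut and Kalai yields~\eqref{eq:ros} with $7.03$ in place of $1+o(1)$, and the method of Benjamini, Kalai and Schramm~\cite{BKS} yields $3$. Rossignol derived~\eqref{eq:ros} from the sharp logarithmic Sobolev inequality, and Falik and Samorodnitsky~\cite{FS} found a similar argument independently. Rossignol also showed that his differential inequality is sharp when the bias and the measure both tend to zero. For thresholds at $1/2$, however,~\eqref{eq:ros} exceeds the width of tribes by a factor of at least two. We know of no published improvement of~\eqref{eq:ros}.

\subsection{Main results}

Our first theorem gives the asymptotic value of $T_n(\varepsilon)$.

\begin{theorem}\label{thm:main}
For every fixed $0<\varepsilon<1/2$,
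\[
\lim_{n\to\infty}T_n(\varepsilon)\log n=\frac1e\log\frac{\log\varepsilon}{\log(1-\varepsilon)}.
\]
\end{theorem}

To prescribe the location and both levels, put $\xi(r)=r\log(1/r)$, with $\xi(0)=0$. For $0<\alpha<\beta<1$, define
\begin{equation}\label{eq:W}
W_r(\alpha,\beta)=\max\left\{\xi(r)\log\frac{\log(1-\beta)}{\log(1-\alpha)},\ \ \xi(1-r)\log\frac{\log\alpha}{\log\beta}\right\}.
\end{equation}
The first expression comes from the cyclic words that contain a long run of ones, and the second from those that contain no long run of zeros.

\begin{theorem}\label{thm:location}
Fix $0<\alpha<\beta<1$ and $r\in[0,1]$. If the symmetric increasing families $A_n\subseteq\{0,1\}^n$ have their threshold at $r$, then
\[
p_{A_n}(\beta)-p_{A_n}(\alpha)\le\frac{W_r(\alpha,\beta)+o(1)}{\log n}.
\]
For every $r\in(0,1)$, some such sequence, defined for all large $n$, attains equality.
\end{theorem}

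These theorems solve Problem~\ref{prob}. At $r=1/2$, the optimal bound is
\[
\left(\frac{\log2}{2}+o(1)\right)\frac1{\log n}\log\frac{\log\varepsilon}{\log(1-\varepsilon)},
\]
and the widest thresholds occur at $1/e$ and $1-1/e$. To compare with~\eqref{eq:ros}, note that the derivative of $\log\frac{\log\varepsilon}{\log(1-\varepsilon)}$ with respect to $\log\frac{1-\varepsilon}{\varepsilon}$ is $\int_0^1(\varepsilon^s+(1-\varepsilon)^s)\,ds$. This is largest at $\varepsilon=1/2$, where it equals $1/\log2$. Hence the constant $1$ in~\eqref{eq:ros} can be replaced by $1/(e\log2)=0.5307\ldots$ for every fixed $\varepsilon$, and no smaller constant works for all $\varepsilon$. We make no claim for $\varepsilon$ depending on $n$.

The earlier bounds were obtained by integrating inequalities of the form $\frac{d}{dp}\mu_p(A)\ge(1-o(1))\psi(p,\mu_p(A))\log n$ with $\psi$ continuous. No such inequality can solve Problem~\ref{prob}. Indeed, testing it on short windows of the two examples forces $\psi(1/2,x)\le\frac2{\log2}\min\{\xi(x),\xi(1-x)\}$. Integration therefore gives a coefficient of $1/\log n$ that is at least
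\[
\log2\cdot\log\frac{\log(1/2)}{\log(1-\varepsilon)}.
\]
As $\varepsilon\to0$, this is asymptotically twice the correct coefficient for $r=1/2$. The loss occurs because one example rises slowly at the bottom of the window and the other at the top, whereas no family can do both. We therefore compare two biases directly. For $\Lambda,M\ge1$, put
\begin{equation}\label{eq:Phi}
\Phi_{\Lambda,M}(x)=\min\bigl\{1-(1-x)^\Lambda,\ x^{1/M}\bigr\}\qquad(0\le x\le1).
\end{equation}
The comparison requires no symmetry.

\begin{theorem}\label{thm:shift}
Consider a sequence of increasing Boolean functions $f$, biases $p\to r\in(0,1)$ and numbers $L\to\infty$. Suppose that, at bias $p$,
\[
\max_iI_i(f)\le e^{-L},\qquad I(f)=O(L),\qquad\mu_p(f)\to\alpha.
\]
Then, for every fixed $t>0$,
\[
\liminf\mu_{p+t/L}(f)\ge\Phi_{\Lambda,M}(\alpha),
\qquad\text{where }\Lambda=e^{t/\xi(r)},\quad M=e^{t/\xi(1-r)}.
\]
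\end{theorem}

Our starting point is the method of Zeng~\cite{Zeng} for the Kleitman--West problem, where the optimum also switches between two complementary constructions. Zeng carries the resulting two-branch profile $F_j$ through an induction on the dimension. The volume of a random slice is treated as a bounded random variable, and the inductive step is a one-dimensional inequality whose extremal laws have two values. The two problems have related profiles: as $j\to\infty$, the function $j(x-F_j(x))$ tends to $\min\{\xi(x),\xi(1-x)\}$, which is the right derivative of $\Phi_{\Lambda,\Lambda}(x)$ at $\Lambda=1$. We run this induction for two measures at once, on coordinates that are usually neutral and occasionally positive or negative.

Most of the work lies in finding such coordinates for a general function. A first random restriction makes the law of the input, conditioned on a given coordinate being pivotal, close to a product measure. This step combines the differentiation of norms used by Gross~\cite{Gross} with the principle that random conditioning removes correlations~\cite{Mon,RT}. Random restrictions were used to prove influence inequalities in~\cite{KKKMS}. A second restriction separates the relevant coordinates into small blocks, in the manner of Beck's shattering argument~\cite{Beck}. Each block has a rare increasing event and a rare decreasing event, which play the roles of the positive and negative values. Finally, we show that the remaining randomness alone carries almost no information about the function.

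\subsection{Other related problems}

Larger symmetry groups can force narrower thresholds. Bourgain and Kalai~\cite{BK} studied the dependence on the group, and the recent preprint~\cite{OAI} proves the bound of order $1/\log^2n$ that Friedgut and Kalai conjectured for graph properties. These results concern the order of magnitude for particular groups. Theorem~\ref{thm:shift} may also be viewed as a low-influence version of the Bollob\'as--Thomason theorem~\cite{BT}. O'Donnell and Wimmer~\cite{OW} obtained a related strengthening of the Kruskal--Katona theorem, up to constant factors. The description of a function by rare local events resembles the pseudo-juntas of Hatami~\cite{Hat}, whose theorem concerns bounded total influence.

\medskip
Section~\ref{sec:three} treats three-valued random variables, and Section~\ref{sec:blocks} constructs the blocks. Section~\ref{sec:proof} combines the two and proves the theorems.

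\section{A sharp inequality for three-valued random variables}\label{sec:three}

Fix $\Lambda,M\ge1$ and write $\Phi=\Phi_{\Lambda,M}$. This function is continuous, increasing and concave, with $\Phi(0)=0$ and $\Phi(1)=1$. Order three symbols by $-<0<+$. If $\sigma$ and $\sigma'$ take values in $\{-,0,+\}$, we call $\sigma'$ a tilt of $\sigma$ when
\[
\mathbb P(\sigma'=+)=\Lambda\,\mathbb P(\sigma=+),\qquad
\mathbb P(\sigma'=-)=M^{-1}\,\mathbb P(\sigma=-).
\]

\begin{lemma}\label{lem:one}
If $0\le x_-\le x_0\le x_+\le1$ and $\sigma'$ is a tilt of $\sigma$, then $\E\,\Phi(x_{\sigma'})\ge\Phi(\E x_\sigma)$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $x=x_0$ lies in $(0,1)$. Put $y=\Phi(x)$, so that $x\le y<1$.

\begin{claim}\label{clm:odds}
We have $\dfrac{y}{Mx}\le\dfrac{\Lambda(1-y)}{1-x}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:odds}]
For $0<z<1$, the logarithmic derivative of $\xi(1-z)/\xi(z)$ is
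\[
\frac1{z(1-z)}\left(\frac{z}{\log(1/(1-z))}+\frac{1-z}{\log(1/z)}-1\right).
\]
The two fractions in parentheses are at least $1-z$ and $z$, respectively, so $\xi(1-z)/\xi(z)$ is nondecreasing. By~\eqref{eq:Phi}, we have $\Lambda\ge\log(1-y)/\log(1-x)$ and $M\ge\log x/\log y$. Therefore
\[
\Lambda M\ge\frac{\log(1-y)\,\log x}{\log(1-x)\,\log y}\ge\frac{y(1-x)}{x(1-y)}.\qedhere
\]
\end{proof}

Let $s$ be the derivative at $x$ of a branch attaining the minimum in~\eqref{eq:Phi}. Then $s$ equals one of the two quantities in Claim~\ref{clm:odds}, and hence lies between them. Comparing $\Phi$ with its chords over $[x,1]$ and $[0,x]$, we obtain
\begin{align*}
\Lambda\bigl(\Phi(x_+)-y\bigr)&\ge\frac{\Lambda(1-y)}{1-x}(x_+-x)\ge s(x_+-x),\\
\frac{y-\Phi(x_-)}M&\le\frac y{Mx}(x-x_-)\le s(x-x_-).
\end{align*}
It follows that $\E\,\Phi(x_{\sigma'})\ge y+s(\E x_\sigma-x)$. The tangent line of the chosen branch lies above $\Phi$, so the right-hand side is at least $\Phi(\E x_\sigma)$.
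\end{proof}

Applying this lemma to the measures of slices gives the product form.

\begin{lemma}\label{lem:product}
Let $F:\{-,0,+\}^k\to\{0,1\}$ be increasing. Suppose that each of the random vectors $\sigma,\sigma'$ has independent coordinates and that $\sigma_j'$ is a tilt of $\sigma_j$ for all $j$. Then $\E F(\sigma')\ge\Phi(\E F(\sigma))$.
\end{lemma}

\begin{proof}
For $k=0$, this holds because $\Phi$ fixes $0$ and $1$. For $k\ge1$, put $x_a=\E F(\sigma_1,\ldots,\sigma_{k-1},a)$, so that $x_-\le x_0\le x_+$. The induction hypothesis for the three slices and Lemma~\ref{lem:one} give
\[
\E F(\sigma')\ge\E\,\Phi(x_{\sigma_k'})\ge\Phi(\E x_{\sigma_k})=\Phi(\E F(\sigma)).\qedhere
\]
\end{proof}

When the individual probabilities of $+$ and $-$ tend to zero, the two branches are attained in the limit by the event that some coordinate is $+$ and the event that no coordinate is $-$.

\section{The block decomposition}\label{sec:blocks}

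Until the end of the proof of Theorem~\ref{thm:shift}, all objects depend on a suppressed index tending to infinity, and $p\to r\in(0,1)$. Inequalities are asserted for large values of the index. Constants may depend on $r$, on the constants in the hypotheses and on parameters declared fixed. We write $\mu=\mu_p$, and influences and norms refer to this measure.

For a real function $\phi$, let $D_i\phi(x)=\phi(x^{i\to1})-\phi(x^{i\to0})$. For an increasing Boolean function $f$, the event $P_i(f)=\{D_if=1\}$ does not depend on $x_i$ and has measure $I_i(f)$. Put $\chi_j=(x_j-p)/\sqrt{p(1-p)}$ and $\chi_S=\prod_{j\in S}\chi_j$. Write $\phi=\sum_S\widehat\phi(S)\chi_S$ and $\Stab_s(\phi)=\sum_Ss^{|S|}\widehat\phi(S)^2$. Then
\begin{equation}\label{eq:derivative}
\sqrt{p(1-p)}\,D_i\phi=\sum_{S\ni i}\widehat\phi(S)\chi_{S\setminus\{i\}}.
\end{equation}
By Parseval's identity, this implies $\sum_iI_i(f)^2=O(1)$, the Poincar\'e inequality $\Var\phi\le\frac14\sum_i\|D_i\phi\|_2^2$, and
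\begin{equation}\label{eq:low}
\sum_{S\ne\varnothing}\rho^{|S|}\widehat\phi(S)^2\le\sum_i\int_0^\rho\Stab_s(D_i\phi)\,ds\qquad(0\le\rho\le1).
\end{equation}
We use hypercontractivity in the following form~\cite{Gross,DSC}. There is $c_0\in(0,1/2]$, depending only on $r$, such that $\Stab_s(\phi)\le\|\phi\|_{1+s^{2c_0}}^2$ for all $\phi$ and all $s\in[0,1]$. Since $s^{2c_0}\le1-2c_0(1-s)$, it follows that
\begin{equation}\label{eq:hyper}
\Stab_s(\phi)\le\|\phi\|_1^{1+c_0(1-s)}\qquad\text{whenever }|\phi|\le1.
\end{equation}

A $u$-restriction of $f$ is obtained by leaving each coordinate free with probability $u$, independently, and fixing the others according to $\mu$. We call an increasing Boolean function $f$ regular at scale $L$ if $I(f)\le C_1L$ and $\max_iI_i(f)\le e^{-c_1L}$ for some constants $C_1,c_1>0$. The first lemma shows that a restriction preserves the problem while changing its scale.

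\begin{lemma}\label{lem:restrict}
Let $f$ be regular at scale $L$, let $\ell=uL\to\infty$, and fix $t,\eta>0$. Every set of $u$-restrictions of probability $1-o(1)$ contains a function $g$ that is regular at scale $\ell$ and satisfies
\[
\mu(g)=\mu(f)+o(1),\qquad\mu_{p+t/\ell}(g)\le\mu_{p+t/L}(f)+\eta.
\]
The regularity constants of $g$ depend only on $r$, $\eta$ and those of $f$.
\end{lemma}

\begin{proof}
Let $g$ be a random $u$-restriction. By~\eqref{eq:low} and~\eqref{eq:hyper},
\begin{align*}
\E\sum_iI_i(g)^2&=u\sum_i\Stab_{1-u}(D_if)\le C_1\ell e^{-c_0c_1\ell},\\
\Var\mu(g)&=\sum_{S\ne\varnothing}(1-u)^{|S|}\widehat f(S)^2\le C_1L\int_u^1e^{-c_0c_1Ls}\,ds=o(1).
\end{align*}
Thus $\max_iI_i(g)\le e^{-c_0c_1\ell/3}$ and $\mu(g)=\mu(f)+o(1)$ with probability $1-o(1)$.

If the free coordinates are sampled with bias $p+t/\ell$, then the coordinates of the full input are independent with bias $p+ut/\ell=p+t/L$. Hence $\E\mu_{p+t/\ell}(g)=\mu_{p+t/L}(f)$. Also $\E I(g)\le C_1\ell$. The nonnegative variable $\mu_{p+t/\ell}(g)+\eta I(g)/(2C_1\ell)$ therefore has mean at most $\mu_{p+t/L}(f)+\eta/2$. On any event of probability $1-o(1)$, it takes a value at most $\mu_{p+t/L}(f)+\eta$. This gives both remaining bounds.
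\end{proof}

We next measure the information that other coordinates carry about a pivotal event. Let $h$ be an increasing Boolean function, and let $V$ be its set of coordinates of nonzero influence. Writing $P_i=P_i(h)$ and $I_i=I_i(h)$, define
\[
\ell_i=\log(1/I_i),\qquad Q_i=\mu(\,\cdot\mid P_i),\qquad b_{ij}=\E_{Q_i}\chi_j.
\]
We have $b_{ii}=0$, and~\eqref{eq:derivative} gives
\begin{equation}\label{eq:symmetry}
I_ib_{ij}=I_jb_{ji},\qquad\text{and hence}\qquad I_i|b_{ij}|=O(I_j).
\end{equation}
Under $Q_i$, the coordinate $x_j$ has density $1+b_{ij}\chi_j$. Put
\[
Z_i(S)=\sum_{j\in S}\log(1+b_{ij}\chi_j),\qquad
\kappa_i(S)=\E_{Q_i}Z_i(S),\qquad
d_i=\ell_i-\kappa_i(V),
\]
and write $\kappa_{ij}=\kappa_i(\{j\})$. On bounded subsets of $[0,\infty)$, the functions $y\log y-y+1$ and $(y-1)^2$ are comparable. Thus $\kappa_{ij}\asymp b_{ij}^2=O(1)$. The number $d_i$ is the relative entropy of $Q_i$ with respect to the product of its marginals, and is nonnegative.

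Let $\mathsf H_i(S)=\E_{Q_i}\log(\mu(P_i\mid x_S)/I_i)$ be the relative entropy of $Q_i$ with respect to $\mu$ on the coordinates in $S$. Relative entropy with respect to a product measure is superadditive, and $\mathsf H_i(V)=\ell_i$. Therefore
\begin{equation}\label{eq:entropy}
\kappa_i(S)\le\mathsf H_i(S)\le\ell_i-\kappa_i(V\setminus S)=\kappa_i(S)+d_i.
\end{equation}
The same superadditivity gives the level-one inequality for every nonempty event $P$,
\begin{equation}\label{eq:levelone}
\sum_j\E[\chi_j\mid P]^2=O\bigl(\log(1/\mu(P))\bigr).
\end{equation}
We also use a standard consequence of the data-processing inequality. If $Q$ has relative entropy at most $D$ with respect to $Q'$, then every event $E$ satisfies
\begin{equation}\label{eq:transfer}
Q(E)\le\frac{D+1}{\log(1/Q'(E))}.
\end{equation}

\begin{lemma}\label{lem:test}
For $S\subseteq V$ and $z>0$, we have $\mu(Z_i(S)\ge z)\le e^{-z}$. If $z\le\kappa_i(S)$, then
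\[
Q_i\bigl(Z_i(S)<\kappa_i(S)-z\bigr)=O\!\left(\frac{(d_i+1)\kappa_i(S)}{z^2}\right).
\]
\end{lemma}

\begin{proof}
The first assertion follows from $\E_\mu e^{Z_i(S)}=1$. For the second, let $\widetilde Q_i$ be the product of the marginals of $Q_i$. For bounded $y\ge0$ and $0\le s\le1/2$, Taylor's theorem in $s$ gives $y^{1-s}\le y-sy\log y+O(s^2(y-1)^2)$. Consequently, for some constant $C\ge1$,
\[
\E_{\widetilde Q_i}e^{-sZ_i(S)}\le\exp\bigl((-s+Cs^2)\kappa_i(S)\bigr).
\]
With $s=z/(2C\kappa_i(S))$, Markov's inequality bounds the $\widetilde Q_i$-probability of the event by $\exp(-z^2/(4C\kappa_i(S)))$. Now apply~\eqref{eq:transfer} with $D=d_i$.
\end{proof}

This lemma is useful when $d_i$ is small. A suitable restriction achieves this for most coordinates whose influence is not too small.

\begin{lemma}\label{lem:tight}
Let $f$ satisfy the hypotheses of Theorem~\ref{thm:shift}, and fix $\eta_0>0$. There is $u\in[L^{-1/2},1]$ such that, with $\ell=uL$, the quantities $I_i,\ell_i,d_i$ of a random $u$-restriction satisfy
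\begin{equation}\label{eq:tight}
\E\sum_iI_ie^{-\ell_i/\ell}d_i=o(\ell^2),\qquad
\E\sum_{i:\,\ell_i<(1-\eta_0)\ell}I_i=o(\ell).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda>0$. For $u\in[L^{-1/2},1]$, put $\ell=uL$ and $a=\lambda/\ell$, and let $U$ be the free set of a $u$-restriction. Define
\[
N_\lambda(u)=\frac1L\sum_i\E\,\mu(P_i(f)\mid x_{U^c})^{1+a}=\frac1\ell\,\E\sum_{i\in U}I_i^{1+a}.
\]
The two expressions agree because $P_i(f)$ does not depend on $x_i$. We differentiate the first one, in which both the exponent and the law of $U$ depend on $u$.

Applying $u\,d/du$ to the exponent multiplies $I_i^{1+a}$ by $a\ell_i$. For the law of $U$, every set function $\Xi$ satisfies
\[
u\frac d{du}\E\,\Xi(U)=\E\sum_{j\in U}\bigl(\Xi(U)-\Xi(U\setminus\{j\})\bigr).
\]
Fixing one further coordinate $j$ multiplies $I_i^{1+a}$, on average, by
\[
\E(1+b_{ij}\chi_j)^{1+a}=1+a\kappa_{ij}+O(a^2\kappa_{ij}),
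\]
where we used $y\log^2y\le(y-1)^2$. Since $\sum_j\kappa_{ij}=\ell_i-d_i$ and $a\ell_iI_i^a\le1$, we obtain
\begin{equation}\label{eq:flow}
uN_\lambda'(u)=\frac1\ell\,\E\sum_iI_i^{1+a}\bigl(ad_i+O(a^2\ell_i)\bigr)
=\frac\lambda{\ell^2}\,\E\sum_iI_ie^{-\lambda\ell_i/\ell}d_i+O_\lambda(1/\ell).
\end{equation}
The error term has integral $o(1)$ against $du/u$ over $[L^{-1/2},1]$. Moreover, $N_\lambda\ge0$ and $N_\lambda(1)\le Ce^{-\lambda}$, where $C$ is a bound for $I(f)/L$.

Take $\lambda=1$ and integrate~\eqref{eq:flow} against $du/u$. The interval has measure $\frac12\log L$, so the main term is $O(1/\log L)$ for some $u$. This proves the first estimate. For this $u$ and every fixed $\lambda$, nonnegativity of the main term gives $N_\lambda(u)\le Ce^{-\lambda}+o(1)$. Hence
\[
\frac1\ell\,\E\sum_{i:\,\ell_i<(1-\eta_0)\ell}I_i\le e^{\lambda(1-\eta_0)}N_\lambda(u)\le Ce^{-\lambda\eta_0}+o(1).
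\]
As $\lambda$ is arbitrary, the second estimate follows.
\end{proof}

The information about $P_i$ might still be spread over very many weakly biased coordinates. The next lemma excludes this.

\begin{lemma}\label{lem:small}
Suppose that $\ell\to\infty$ and $I(h)=O(\ell)$. Let $J\subseteq V$ be a set on which $\ell_i=O(\ell)$ and $d_i=o(\ell)$ uniformly. Then, for every fixed $\gamma>0$,
\[
\Sigma:=\sum_{i\in J}I_i\sum_{j:\,|b_{ij}|<e^{-\gamma\ell}}b_{ij}^2=o(\ell^2).
\]
\end{lemma}

\begin{proof}
Fix $0<s<1$, and let $U$ contain each coordinate independently with probability $s$. Given $U$, put $w_i=\mu(P_i\mid x_{U^c})$. For distinct $i,j\in U$, write $b_{ij}=b'_{ij}+b''_{ij}$, where
\[
b'_{ij}=\E_{Q_i}\bigl[\chi_j\one_{\{w_i\ge e^{-\gamma\ell/3}\}}\bigr].
\]
The numbers $w_i$ with $i\in U$ are the influences of a restriction of $h$. Their squares have sum $O(1)$, so at most $O(e^{2\gamma\ell/3})$ of them reach $e^{-\gamma\ell/3}$. Applying~\eqref{eq:symmetry} to that restriction, we get
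\begin{equation}\label{eq:firstpart}
\sum_{i\ne j\in U}I_i|b'_{ij}|\le O(1)\sum_{i,j\in U}\E_\mu\bigl[w_j\one_{\{w_i\ge e^{-\gamma\ell/3}\}}\bigr]=O(\ell e^{2\gamma\ell/3}).
\end{equation}

For $i\in J$, let $m_i=Q_i(w_i<e^{-\gamma\ell/3})$, which depends only on $U\setminus\{i\}$. By~\eqref{eq:entropy}, we have $\E_{Q_i}\log(1/w_i)\le d_i+\kappa_i(U)$, and so $m_i\le3(d_i+\kappa_i(U))/(\gamma\ell)$. Since $\E_U\kappa_i(U)^2\le s^2\ell_i^2+O(\ell_i)$, it follows that $\E_Um_i^2=O(s^2)+o(1)$, with an implied constant independent of $s$. By~\eqref{eq:levelone},
\begin{equation}\label{eq:secondpart}
\sum_{j\in U\setminus\{i\}}(b''_{ij})^2=O\!\left(m_i^2\log\frac1{m_iI_i}\right)=O(m_i^2\ell+1).
\end{equation}
If $|b_{ij}|<e^{-\gamma\ell}$, then $b_{ij}^2=b_{ij}b'_{ij}+b_{ij}b''_{ij}$ implies $b_{ij}^2\le2e^{-\gamma\ell}|b'_{ij}|+(b''_{ij})^2$. Multiply by $I_i$, sum over the pairs in $\Sigma$ that lie in $U$, and average over $U$. By~\eqref{eq:firstpart} and~\eqref{eq:secondpart},
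\[
s^2\Sigma\le o(1)+s\bigl(O(s^2)+o(1)\bigr)\ell^2.
\]
Thus $\limsup\Sigma/\ell^2=O(s)$, and $s$ is arbitrary.
\end{proof}

We can now construct the blocks. Given an ordered partition of the coordinates into classes, let $V_{<i}$ denote the union of the classes preceding the class of $i$.

\begin{lemma}\label{lem:blocks}
Let $f$ satisfy the hypotheses of Theorem~\ref{thm:shift}, and fix $t>0$ and $0<\eta<1/20$. There exist $\ell\to\infty$, $K\to\infty$, an increasing Boolean function $g$, an ordered partition of its coordinates into classes, and disjoint sets of coordinates, called blocks, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $g$ is regular at scale $\ell$, $\mu(g)\to\alpha$, and $\mu_{p+t/\ell}(g)\le\mu_{p+t/L}(f)+\eta$.
\item Each block $B$ lies in one class and satisfies $|B|\le e^{\eta\ell}$ and $I_B(g)\le e^{-(1-\eta)\ell}$.
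\item There are events $E_i$, determined by the coordinates in $V_{<i}$, with $\mu(E_i)\le e^{-\eta\ell/16}$, and events $P_i^*$ with $\sum_i\mu(P_i^*)=o(\ell)$, such that every $x\in P_i(g)\setminus P_i^*$ satisfies at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $i$ belongs to a block $B$ and $\mu(P_i(g)\mid x_B)\ge e^{-\eta\ell}$;
\item $x\in E_i$;
\item $I_i(g)\le e^{-K\ell}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the statement for each fixed $K$, with regularity constants independent of $K$. A diagonal argument then lets $K$ tend to infinity slowly.

Put $\eta_0=\eta/4$. By Lemmas~\ref{lem:restrict} and~\ref{lem:tight} and Markov's inequality, there is a restriction $h$ of $f$ that satisfies~(i) with $\eta/2$ in place of $\eta$, and satisfies~\eqref{eq:tight} without the expectations. Its choice does not involve $K$. The notation $P_i,I_i,\ell_i,Q_i$ and so on now refers to $h$. Call a set of coordinates negligible if its total influence is $o(\ell)$, and call $i$ deep if $\ell_i>4K\ell/c_0$. By~\eqref{eq:tight}, the coordinates that are not deep form, apart from a negligible set, a set $J$ on which $\ell_i\ge(1-\eta_0)\ell$ and $d_i=o(\ell)$ uniformly.

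We first define the classes. By Lemma~\ref{lem:small}, if $\gamma\ge\ell^{-1/4}$ tends to zero slowly enough, then
\begin{equation}\label{eq:smallused}
\sum_{i\in J}I_i\sum_{j:\,|b_{ij}|<e^{-\gamma^2\ell}}\kappa_{ij}=o(\ell^2).
\end{equation}
Partition the real line into intervals of length $\gamma\ell$. A class consists of the coordinates whose values $\ell_i$ lie in one interval, and the classes are ordered by increasing $\ell_i$. By averaging over translates of the partition, we may assume that the coordinates with $\ell_i$ within $2\gamma^2\ell$ of an endpoint form a negligible set. Remove them from $J$.

Join two coordinates $i,j$ of the same class if $\max\{|b_{ij}|,|b_{ji}|\}\ge e^{-\gamma^2\ell}$, and let $N(i)$ be the neighborhood of $i$ in this graph. By~\eqref{eq:symmetry}, adjacent coordinates satisfy $|b_{ij}|\ge e^{-2\gamma\ell}$. By~\eqref{eq:levelone}, all degrees in a class meeting $J$ are therefore at most $O(\ell e^{4\gamma\ell})\le e^{5\gamma\ell}$. If $i\in J$ and $|b_{ij}|\ge e^{-\gamma^2\ell}$, then~\eqref{eq:symmetry} also gives $\ell_j\le\ell_i+2\gamma^2\ell$, so $j\in N(i)\cup V_{<i}$. Using~\eqref{eq:smallused} and removing another negligible set from $J$, we find $\zeta=o(1)$ such that
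\begin{equation}\label{eq:J}
d_i\le\zeta\ell,\qquad
\kappa_i\bigl(V\setminus(N(i)\cup V_{<i})\bigr)\le\zeta\ell\qquad(i\in J).
\end{equation}
Call $i\in J$ a root if $\kappa_i(V_{<i})<\eta_0\ell$. Every root satisfies
\begin{equation}\label{eq:root}
\kappa_i(N(i))\ge\ell_i-(\eta_0+2\zeta)\ell\ge\ell/2.
\end{equation}

Put $\theta=\sqrt{\gamma+\zeta}$, so that $\theta=o(1)$ and $\gamma,\zeta=o(\theta)$. Let $g$ be a random $(1-\theta)$-restriction of $h$, and let $R$ be its set of fixed coordinates. Write $\mathbb Q_i$ for the joint law of $R$ and an independent point $x$ with law $Q_i$. For $i\in J$, equation~\eqref{eq:entropy} gives $\E\,\mathsf H_i(R)\le\theta\ell_i+d_i=o(\ell)$. Hence~\eqref{eq:transfer} has the following consequence.
\begin{itemize}
\item[$(*)$] If, for each $R$, an event is determined by $x_R$ and has $\mu$-probability at most $e^{-\eta_0\ell/4}$, then its $\mathbb Q_i$-probability is $o(1)$.
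\end{itemize}
This estimate and those below are uniform in $i$. Call a root $i$ active if $Z_i(N(i)\cap R)\ge\theta\ell/8$. Call it central if it is active, no root at graph distance $3$ or $4$ from it is active, and
\begin{equation}\label{eq:ball}
\sum_{j:\,\operatorname{dist}(i,j)\le3}\mu(P_j\mid x_R)\le e^{-(1-2\eta_0)\ell}.
\end{equation}
These properties depend only on $R$ and $x_R$.

\begin{claim}\label{clm:central}
Every root $i$ is central with $\mathbb Q_i$-probability $1-o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:central}]
By~\eqref{eq:root}, the variable $\kappa_i(N(i)\cap R)$ has mean at least $\theta\ell/2$, and its variance is $O(\theta\ell)$. It is thus at least $\theta\ell/4$ with probability $1-o(1)$. For such $R$, Lemma~\ref{lem:test} shows that $i$ fails to be active with probability $O((\zeta\ell+1)/(\theta\ell))=o(1)$.

Now fix any $R$. The event that some root at distance $3$ or $4$ is active has $\mu$-probability at most $e^{O(\gamma\ell)-\theta\ell/8}$. It is determined by coordinates of the class of $i$ that lie outside $N(i)$. By~\eqref{eq:entropy} and~\eqref{eq:J}, the relative entropy of $Q_i$ on these coordinates is at most $2\zeta\ell$. By~\eqref{eq:transfer}, the event has $Q_i$-probability $o(1)$.

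Finally, the left-hand side of~\eqref{eq:ball} has $\mu$-mean at most $e^{-(1-\eta_0)\ell+O(\gamma\ell)}$. Markov's inequality and $(*)$ complete the proof.
\end{proof}

Two central roots have distance at most $2$ or at least $5$. Having distance at most $2$ is therefore an equivalence relation on them. For each equivalence class $\mathcal C$, define a block
\[
B=\bigcup_{i\in\mathcal C}\bigl(N(i)\cup\{i\}\bigr)\setminus R.
\]
The blocks are disjoint, and each lies within distance $3$ of a central root. Hence $|B|\le e^{O(\gamma\ell)}$, and~\eqref{eq:ball} gives $I_B(g)\le e^{-(1-2\eta_0)\ell}$. It remains to verify the three alternatives.

Suppose first that $i$ is a root. By~\eqref{eq:root} and Lemma~\ref{lem:test}, we have $Z_i(N(i))\ge\ell_i-2\eta_0\ell$ with $Q_i$-probability $1-o(1)$. If $i$ is central with block $B$, this event is determined by $x_{R\cup B}$. Conditioning first on $R,x_R$ and then on $x_B$, we obtain
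\begin{multline*}
\mathbb Q_i\bigl(i\text{ is central},\ Z_i(N(i))\ge\ell_i-2\eta_0\ell,\ \mu(P_i\mid x_{R\cup B})<e^{-3\eta_0\ell}\bigr)\\
\le I_i^{-1}e^{-3\eta_0\ell}\,\mu\bigl(Z_i(N(i))\ge\ell_i-2\eta_0\ell\bigr)\le e^{-\eta_0\ell}.
\end{multline*}
Thus, with $\mathbb Q_i$-probability $1-o(1)$, the root $i$ is central and $\mu(P_i\mid x_{R\cup B})\ge e^{-3\eta_0\ell}$. This gives~(a) whenever $i\notin R$.

Suppose next that $i\in J$ is not a root. By Lemma~\ref{lem:test}, the event $E=\{Z_i(V_{<i})\ge\eta_0\ell/2\}$ satisfies $\mu(E)\le e^{-\eta_0\ell/2}$ and $Q_i(E)=1-o(1)$. By Markov's inequality and $(*)$, we have $\mu(E\mid x_R)\le e^{-\eta_0\ell/4}$ with $\mathbb Q_i$-probability $1-o(1)$. When this holds, let $E_i$ be the section of $E$ at $x_R$. In all other cases, put $E_i=\varnothing$. This gives~(b).

Suppose finally that $i$ is deep. By~\eqref{eq:hyper}, the $\mathbb Q_i$-mean of $\mu(P_i\mid x_R)$ is $\Stab_\theta(D_ih)/I_i\le I_i^{c_0/2}\le e^{-2K\ell}$. Hence $\mu(P_i\mid x_R)\le e^{-K\ell}$ with probability $1-o(1)$, which gives~(c).

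All these estimates imply the bounds in the statement with $(1-\theta)\ell$ in place of $\ell$, and we take this as the final scale. For $i\notin R$, the event $P_i(g)$ is the section of $P_i$ at $x_R$. Let $P_i^*$ consist of its points that satisfy none of (a)--(c). We have shown that $\E\,\mu(P_i^*)=o(I_i)$ outside a negligible set of coordinates, and always $\E\,\mu(P_i^*)\le I_i$. Thus $\sum_i\mu(P_i^*)=o(\ell)$ with probability $1-o(1)$. A second application of Lemma~\ref{lem:restrict}, with $\eta/2$, provides the required $g$.
\end{proof}

\section{Rare events and the proof of Theorem 1.1}\label{sec:proof}

Fix the objects given by Lemma~\ref{lem:blocks}. From now on, $I_i$ and $I_B$ refer to $g$. Put $\delta_B=e^{3\eta\ell}I_B$ and $\Delta=\sum_B\delta_B^2$. Since $\eta<1/20$, parts (i) and~(ii) of that lemma give
\begin{equation}\label{eq:sizes}
\delta_B\le e^{-(1-4\eta)\ell},\qquad
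\sum_B\delta_B\le e^{4\eta\ell},\qquad
\Delta+\sum_B|B|\delta_B^2+\Delta\sum_B\delta_B=o(1).
\end{equation}
Let $\bar g_B$ be the average of $g$ over the coordinates in $B$. The Poincar\'e inequality on $B$ gives
\begin{equation}\label{eq:poincare}
\E\min\{\bar g_B,1-\bar g_B\}\le2\,\E\,\bar g_B(1-\bar g_B)\le I_B.
\end{equation}
The middle expression is the probability that resampling $x_B$ changes $g$.

We first choose two rare events in every block. Given $\cE_B\subseteq\{0,1\}^B$, define $g_B(x)=\bar g_B(x)$ if $x_B\in\cE_B$, and $g_B(x)=g(x)$ otherwise. The events will be chosen so that passing from $g$ to $g_B$ removes the pivotal points of type~(a) and creates few new ones.

\begin{lemma}\label{lem:rare}
For each block $B$, there are an increasing set $\cE_B^+$ and a decreasing set $\cE_B^-$ in $\{0,1\}^B$, with $\mu(\cE_B^+)+\mu(\cE_B^-)\le\delta_B$, such that the following holds for $\cE_B=\cE_B^+\cup\cE_B^-$. For every $i\in B$,
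\[
D_ig_B=\one_{P_i'}+\psi_i,
\]
where $P_i'\subseteq P_i(g)$ contains no point satisfying \textup{(a)}, $|\psi_i|\le1$, and $\|\psi_i\|_1=O(I_B)$. Moreover, $\sum_B\sum_{i\in B}\|\psi_i\|_1=O(1)$.
\end{lemma}

\begin{proof}
Define two functions of $x_B$ by
\[
\omega^+=\mu(g=1,\ \bar g_B<1/2\mid x_B),\qquad
\omega^-=\mu(g=0,\ \bar g_B\ge1/2\mid x_B),
\]
and put $\omega=\max\{\omega^+,\omega^-\}$. The function $\omega^+$ is increasing, $\omega^-$ is decreasing, and $\E(\omega^++\omega^-)\le I_B$ by~\eqref{eq:poincare}. For $i\in B$,
\begin{equation}\label{eq:omega}
|D_i\omega|\le|D_i\omega^+|+|D_i\omega^-|=\mu(P_i(g)\mid x_B).
\end{equation}
Choose $z$ with $\log z$ uniform in $[-3\eta\ell,-2\eta\ell]$, and let $\cE_B^\pm=\{\omega^\pm>z\}$ for every block. Then $\mu(\cE_B^+)+\mu(\cE_B^-)\le I_B/z\le\delta_B$.

Consider the two points $x_B^{i\to0}$ and $x_B^{i\to1}$. If both lie in $\cE_B$, then $D_ig_B(x)=0$. If neither does, then $D_ig_B(x)=D_ig(x)$, and~\eqref{eq:omega} gives $\mu(P_i(g)\mid x_B)\le2z<e^{-\eta\ell}$. Let $P_i'$ be the part of $P_i(g)$ where this second case occurs. Let $C_i$ be the event that exactly one of the two points lies in $\cE_B$, and put $\psi_i=\one_{C_i}D_ig_B$.

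Write $\omega_1\le\omega_2$ for the values of $\omega$ at the two points. By~\eqref{eq:poincare}, we have $\E[|g-\bar g_B|\mid x_B]\le2\omega(x_B)+I_B$. Applying this at the point outside $\cE_B$ gives
\[
\|\psi_i\|_1\le\E\bigl[(2\omega_1+I_B)\one_{C_i}\bigr].
\]
Here $\mu(C_i)=O(I_B/z)$, $\omega_1\le z$ on $C_i$, and $I_B\le z$. Thus $\|\psi_i\|_1=O(I_B)$ for every $z$. Finally, $C_i$ occurs exactly when $\omega_1\le z<\omega_2$, and $\omega_1\log(\omega_2/\omega_1)\le\omega_2-\omega_1$. Averaging over $z$ and using~\eqref{eq:omega}, we obtain
\[
\E_z\|\psi_i\|_1\le\frac{2I_i}{\eta\ell}+O(\delta_B^2).
\]
By~\eqref{eq:sizes}, these bounds have sum $O(1)$, so some value of $z$ has all the stated properties.
\end{proof}

We now introduce the three-valued coordinates. Write $\delta_B^\pm=\mu(\cE_B^\pm)$. By Harris's inequality, $\mu(\cdot\mid\cE_B^+)$ stochastically dominates $\mu$. Strassen's theorem therefore gives a Markov kernel on $\{0,1\}^B$ that only moves upwards and sends $\mu$ to $\mu(\cdot\mid\cE_B^+)$. Similarly, some kernel only moves downwards and sends $\mu$ to $\mu(\cdot\mid\cE_B^-)$. For an empty event we use the identity kernel.

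Sample $y$ from $\mu$, and do the following independently in each block. If $y_B\notin\cE_B$, put $y_B^0=y_B$. Otherwise let $y_B^0$ be a fresh sample from $\mu$. Apply the two kernels to $y_B^0$ to obtain a triple
\[
y_B^-\le y_B^0\le y_B^+.
\]
Let $\mathbf Y$ consist of $y$ and all the triples. Independently of $\mathbf Y$, choose independent symbols $\sigma_B\in\{-,0,+\}$ with $\mathbb P(\sigma_B=\pm)=\delta_B^\pm$. Let $y^\sigma$ equal $y_B^{\sigma_B}$ on each block $B$, and equal $y$ outside the blocks. Define $y^{\sigma'}$ in the same way, where $\sigma_B'$ is a tilt of $\sigma_B$ with parameters
\[
\Lambda_\eta=e^{(1-6\eta)t/\xi(r)},\qquad M_\eta=e^{(1-6\eta)t/\xi(1-r)}.
\]
These tilts exist because $\max_B\delta_B\to0$.

\begin{lemma}\label{lem:laws}
The law of $y_B^{\sigma_B}$ is within $O(\delta_B^2)$ of $\mu$ in total variation. Moreover,
\[
\E g(y^{\sigma'})\le\mu_{p+t/\ell}(g)+o(1).
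\]
\end{lemma}

\begin{proof}
Fix $B$, and put $k^\pm=\one_{\cE_B^\pm}-\delta_B^\pm$. Densities are taken with respect to $\mu$, and errors are measured in $L^1(\mu)$. The point $y_B^0$ has density $1-\one_{\cE_B}+\mu(\cE_B)$. Harris's inequality gives $\mu(\cE_B^+\cap\cE_B^-)\le\delta_B^2$, so this density is $1-k^+-k^-+O(\delta_B^2)$. Since the law of $y_B^0$ is within $\delta_B$ of $\mu$, the difference of the densities of $y_B^\pm$ and $y_B^0$, multiplied by $\delta_B^\pm$, is $k^\pm+O(\delta_B^2)$. It follows that $y_B^{\sigma_B}$ has density $1+O(\delta_B^2)$. Likewise, the law of $y_B^{\sigma'_B}$ is within $O(\delta_B^2)$ of the probability measure $\nu_B$ with density
\[
1+(\Lambda_\eta-1)k^++(M_\eta^{-1}-1)k^-.
\]
This density lies between $M_\eta^{-1}-o(1)$ and $\Lambda_\eta+o(1)$, and $\nu_B$ is within $O(\delta_B)$ of $\mu$.

Put $p'=p+t/\ell$. Since $\Delta=o(1)$ and stochastic domination is preserved by products, it suffices to show that $\nu_B(H)\le\mu_{p'}(H)$ for every nontrivial increasing $H\subseteq\{0,1\}^B$. The ratio $\log\mu_p(H)/\log p$ is nonincreasing in $p$~\cite[Theorem~2.38]{Grim}. Apply this to $H$, and to its complement with zeros and ones interchanged. With $m=\mu(H)$, we get
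\[
\mu_{p'}(H)\ge m^{1-a},\qquad1-\mu_{p'}(H)\le(1-m)^{1+b},
\]
where
\[
a=1-\frac{\log p'}{\log p}\sim\frac t{\xi(r)\ell},\qquad
b=\frac{\log(1-p')}{\log(1-p)}-1\sim\frac t{\xi(1-r)\ell}.
\]
Let $m_0=e^{-(1-5\eta)\ell}$. The numbers $m_0^{-a}$ and $m_0^{-b}$ converge to limits strictly greater than $\Lambda_\eta$ and $M_\eta$, respectively. If $m\le m_0$, then $\mu_{p'}(H)\ge m_0^{-a}m\ge\nu_B(H)$. If $1-m\le m_0$, then $1-\mu_{p'}(H)\le m_0^b(1-m)\le1-\nu_B(H)$. In the remaining case, we use the first bound when $m\le1/2$ and the second when $m>1/2$. They give $\mu_{p'}(H)-m\ge cm_0/\ell$ for a constant $c>0$. By~\eqref{eq:sizes}, this exceeds $\nu_B(H)-m=O(\delta_B)$.
\end{proof}

We will apply Lemma~\ref{lem:product} conditionally on $\mathbf Y$. Since $\Phi$ is concave, we need the conditional mean $G^*=\E[g(y^\sigma)\mid\mathbf Y]$ to be nearly constant.

\begin{lemma}\label{lem:background}
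The random variable $G^*$ converges to $\alpha$ in probability.
\end{lemma}

\begin{proof}
We first show that the triples add little information to $y$.

\begin{claim}\label{clm:triples}
We have $\E\Var(G^*\mid y)=o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:triples}]
Given $y$, the triples are independent, so we may use the Efron--Stein inequality. Resample the triple of a block $B$, keeping $y$ fixed. If $y_B\notin\cE_B$, then $y_B^0$ is unchanged, and $G^*$ changes by at most $\delta_B$.

Now condition only on the event $y_B\in\cE_B$, which has probability at most $\delta_B$. Unless $\sigma_B\ne0$, the old and new values of $y^\sigma$ on $B$ are independent samples from $\mu$. The rest of $y^\sigma$ is independent of them, and its law is within $O(\Delta)$ of $\mu$ by Lemma~\ref{lem:laws}. By~\eqref{eq:poincare}, the value $g(y^\sigma)$ changes with probability $O(\delta_B+\Delta)$. This also bounds the mean squared change of $G^*$. Summing over the blocks gives $O(\Delta+\Delta\sum_B\delta_B)=o(1)$.
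\end{proof}

By Lemma~\ref{lem:laws}, we can couple each $y_B^{\sigma_B}$, independently over the blocks, with a point $\bar x_B$ of law exactly $\mu$, so that they differ with probability $O(\delta_B^2)$. Let $T_B$ be the Markov operator on the coordinates of $B$ given by the conditional law of $\bar x_B$ given $y_B$. It preserves $\mu$, and so is a contraction on $L^1(\mu)$ and $L^2(\mu)$. Put
\[
G=\Bigl(\prod_BT_B\Bigr)g.
\]
Then $\E G=\mu(g)\to\alpha$, and $G(y)$ is within $O(\Delta)$ of $\E[G^*\mid y]$ in $L^1$. By Claim~\ref{clm:triples}, it remains to prove that $\Var G=o(1)$.

\begin{claim}\label{clm:derivatives}
We can write $D_iG=e_i+\phi_{i,1}+\phi_{i,2}+\phi_{i,3}$, where $\sum_i\|e_i\|_2^2=o(1)$, each $|\phi_{i,k}|\le1$, each $\|\phi_{i,k}\|_1\le e^{-c\ell}$ for a constant $c>0$, and the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\sum_i\|\phi_{i,1}\|_1=o(\ell)$.
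\item $\|\phi_{i,2}\|_1\le I_i$, and $|\phi_{i,2}|$ is bounded by a function of the coordinates in $V_{<i}$ whose mean is at most $e^{-\eta\ell/16}$.
\item $\|\phi_{i,3}\|_1\le\min\{I_i,e^{-K\ell}\}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:derivatives}]
Let $T^{(i)}$ be the product of the operators $T_B$ over the blocks not containing $i$. It commutes with $D_i$. Suppose that $i\in B$. The function $g_B$ is obtained from $g$ by replacing $y_B$ with $y_B^0$ and averaging. Hence
\[
|T_Bg-g_B|(y)\le\delta_B+\mathbb P(\bar x_B\ne y_B^{\sigma_B}\mid y_B),
\]
and $\|T_Bg-g_B\|_2^2=O(\delta_B^2)$. By Lemma~\ref{lem:rare},
\[
D_iG=e_i+T^{(i)}(\one_{P_i'}+\psi_i),\qquad e_i=T^{(i)}D_i(T_Bg-g_B).
\]
If $i$ lies in no block, the first identity holds with $P_i'=P_i(g)$ and $e_i=\psi_i=0$. By~\eqref{eq:sizes}, $\sum_i\|e_i\|_2^2=O(\sum_B|B|\delta_B^2)=o(1)$.

No point of $P_i'$ satisfies~(a). We may therefore partition $P_i'$ into a part inside $P_i^*$, a part inside $E_i$, and a part that is empty unless (c) holds. Apply $T^{(i)}$ to the three indicators, and add $T^{(i)}\psi_i$ to the first result. This defines $\phi_{i,1},\phi_{i,2},\phi_{i,3}$. They are bounded by $1$, because $\psi_i$ vanishes on $P_i'$. The $L^1$ bounds follow from Lemmas~\ref{lem:blocks} and~\ref{lem:rare}. Finally, $0\le\phi_{i,2}\le T^{(i)}\one_{E_i}$. The last function has mean $\mu(E_i)$, and it depends only on $V_{<i}$ because each block lies in one class.
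\end{proof}

Fix constants $s_0,s_1>0$, and put $\lambda=1-s_0/\ell$ and $\rho=1-s_1/\ell$. List the elements of a nonempty set $S$ in the order of their classes. The $k$th element $i$ satisfies $|S\cap V_{<i}|\le k-1$, so $(1-\rho)\sum_{i\in S}\rho^{|S\cap V_{<i}|}\ge1-\rho^{|S|}$. Consequently,
\[
1\le(1-\lambda)|S|+\rho^{|S|}+(1-\rho)\sum_{i\in S}\lambda^{|S|-1}\rho^{|S\cap V_{<i}|}.
\]
Define $\mathcal S_i(\phi)=\sum_S\lambda^{|S|}\rho^{|S\cap V_{<i}|}\widehat\phi(S)^2$. Multiply the last inequality by $\widehat G(S)^2$ and sum. By~\eqref{eq:derivative} and~\eqref{eq:low},
\begin{equation}\label{eq:variance}
\Var G\le\frac{s_0}\ell\sum_i\|D_iG\|_2^2+\sum_i\int_0^\rho\Stab_s(D_iG)\,ds+\frac{s_1}\ell\sum_i\mathcal S_i(D_iG).
\end{equation}
Each quadratic form here is nonnegative and bounded by the squared $L^2$ norm. At the cost of a factor $4$, we may treat the four summands in Claim~\ref{clm:derivatives} separately. The functions $e_i$ contribute $o(1)$ in total.

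Since $\sum_{i,k}\|\phi_{i,k}\|_1=O(\ell)$, the other summands contribute $O(s_0)$ to the first term of~\eqref{eq:variance}. By~\eqref{eq:hyper}, their contribution to the second term is at most
\[
O(\ell)\int_{s_1/\ell}^1e^{-c_0c\ell s}\,ds=O(e^{-c_0cs_1}).
\]
For the third term, we have $\mathcal S_i(\phi_{i,1})\le\|\phi_{i,1}\|_1$ and $\mathcal S_i(\phi_{i,3})\le\Stab_\lambda(\phi_{i,3})\le I_ie^{-c_0s_0K}$. As $K\to\infty$, these contribute $o(1)$. To bound $\mathcal S_i(\phi_{i,2})$, discard the factor $\lambda^{|S|}$. What remains is the average of $\Stab_\rho$ over the functions obtained from $\phi_{i,2}$ by fixing all coordinates outside $V_{<i}$. Each of these has $L^1$ norm at most $e^{-\eta\ell/16}$, so~\eqref{eq:hyper} gives $\mathcal S_i(\phi_{i,2})\le I_ie^{-c_0\eta s_1/16}$. Altogether,
\[
\limsup\Var G=O\bigl(s_0+e^{-c_0cs_1}+s_1e^{-c_0\eta s_1/16}\bigr),
\]
with a constant independent of $s_0$ and $s_1$. Letting $s_0\to0$ and $s_1\to\infty$ completes the proof.
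\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Fix $0<\eta<1/20$ and make the preceding construction. Given $\mathbf Y$, the value $g(y^\sigma)$ is an increasing function of $\sigma$. By Lemmas~\ref{lem:blocks}(i), \ref{lem:laws}, \ref{lem:product} and~\ref{lem:background}, in that order,
\begin{align*}
\mu_{p+t/L}(f)+\eta&\ge\mu_{p+t/\ell}(g)\ge\E g(y^{\sigma'})-o(1)\\
&\ge\E\,\Phi_{\Lambda_\eta,M_\eta}(G^*)-o(1)=\Phi_{\Lambda_\eta,M_\eta}(\alpha)-o(1).
\end{align*}
Take the lower limit, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
By~\eqref{eq:FK}, the interval $[p_{A_n}(\alpha),p_{A_n}(\beta)]$ lies within $O(1/\log n)$ of $p_{A_n}(1/2)$, and hence shrinks to $r$. If $r\in\{0,1\}$, a second application of~\eqref{eq:FK} shows that its length is $o(1/\log n)$, as required.

Let $0<r<1$, and suppose that the upper bound fails. Then there are $t>W_r(\alpha,\beta)$ and $\delta>0$ such that the interval has length at least $(t+2\delta)/\log n$ along a subsequence. By the mean value theorem, there is $p\in[p_{A_n}(\alpha),p_{A_n}(\alpha)+\delta/\log n]$ at which $I(A_n)\le\delta^{-1}\log n$. By symmetry, each influence at this bias is at most $e^{-L}$, where $L=\log(\delta n/\log n)\sim\log n$. Passing to a further subsequence, we may assume that $\mu_p(A_n)\to\alpha'\ge\alpha$. Since $p+t/L\le p_{A_n}(\beta)$ for large $n$, Theorem~\ref{thm:shift} gives
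\[
\beta\ge\Phi_{\Lambda,M}(\alpha')\ge\min\{1-(1-\alpha)^\Lambda,\ \alpha^{1/M}\}.
\]
However, $t>W_r(\alpha,\beta)$ says precisely that both expressions in the minimum exceed $\beta$. This contradiction proves the upper bound.

For the construction, put $w=\lceil\log n/\log(1/r)\rceil$. Let $A_n$ consist of the points with $w$ cyclically consecutive ones, which is the usual cyclic variant of tribes. This family is increasing and symmetric. Let $X$ count the cyclic positions at which a zero is followed by $w$ ones. Apart from the all-ones point, $A_n=\{X\ge1\}$, and $X$ has mean $\lambda=n(1-p)p^w$. Two of the counted events are disjoint if their coordinates overlap, and each event is independent of the collection of those that it does not overlap. The Chen--Stein bound~\cite[Theorem~1]{AGG} therefore gives
\[
\bigl|\mathbb P(X=0)-e^{-\lambda}\bigr|=O(w\lambda^2/n).
\]
Put $c_n=n(1-r)r^w$, which lies in $[r(1-r),1-r]$. Uniformly for bounded $s$, we obtain
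\[
\mu_{r+s/\log n}(A_n)=1-\exp\bigl(-c_ne^{s/\xi(r)}\bigr)+o(1).
\]
Thus $A_n$ has its threshold at $r$, and $(p_{A_n}(\beta)-p_{A_n}(\alpha))\log n$ tends to the first expression in~\eqref{eq:W}.

For the second expression, construct $A_n$ with $1-r$ in place of $r$, and let $A_n^*=\{x:\one-x\notin A_n\}$. This family is increasing and symmetric, and $p_{A_n^*}(z)=1-p_{A_n}(1-z)$. It has its threshold at $r$ and attains the second expression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:W},
\[
W_r(\varepsilon,1-\varepsilon)=\max\{\xi(r),\xi(1-r)\}\log\frac{\log\varepsilon}{\log(1-\varepsilon)}.
\]
The maximum of $\xi$ on $[0,1]$ is $1/e$, attained at $1/e$. The construction in Theorem~\ref{thm:location} with $r=1/e$ gives the lower bound. For the upper bound, choose families $A_n$ attaining $T_n(\varepsilon)$. Pass to a subsequence along which $T_n(\varepsilon)\log n$ tends to its upper limit and $p_{A_n}(1/2)$ converges. The upper bound in Theorem~\ref{thm:location}, whose proof applies to any subsequence, completes the proof.
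\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989), 9--25.

\bibitem{Beck} J. Beck, An algorithmic approach to the Lov\'asz local lemma I, \emph{Random Structures Algorithms} 2 (1991), 343--365.

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, First passage percolation has sublinear distance variance, \emph{Ann. Probab.} 31 (2003), 1970--1978.

\bibitem{BL} M. Ben-Or and N. Linial, Collective coin flipping, in \emph{Randomness and Computation} (S. Micali, ed.), 1989, 91--115.

\bibitem{BT} B. Bollob\'as and A. Thomason, Threshold functions, \emph{Combinatorica} 7 (1987), 35--38.

\bibitem{BKKKL} J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson and N. Linial, The influence of variables in product spaces, \emph{Israel J. Math.} 77 (1992), 55--64.

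\bibitem{BK} J. Bourgain and G. Kalai, Influences of variables and threshold intervals under group symmetries, \emph{Geom. Funct. Anal.} 7 (1997), 438--461.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, \emph{Ann. Appl. Probab.} 6 (1996), 695--750.

\bibitem{FS} D. Falik and A. Samorodnitsky, Edge-isoperimetric inequalities and influences, \emph{Combin. Probab. Comput.} 16 (2007), 693--712.

\bibitem{FK} E. Friedgut and G. Kalai, Every monotone graph property has a sharp threshold, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2993--3002.

\bibitem{Grim} G. Grimmett, \emph{Percolation}, second edition, Springer, 1999.

\bibitem{Gross} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{Hat} H. Hatami, A structure theorem for Boolean functions with small total influences, \emph{Ann. of Math.} 176 (2012), 509--533.

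\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, The influence of variables on Boolean functions, \emph{Proc. 29th FOCS} (1988), 68--80.

\bibitem{KKKMS} E. Kelman, S. Khot, G. Kindler, D. Minzer and M. Safra, Theorems of KKL, Friedgut, and Talagrand via random restrictions and log-Sobolev inequality, \emph{Proc. 12th ITCS} (2021).

\bibitem{Mon} A. Montanari, Estimating random variables from random sparse observations, \emph{European Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{OW} R. O'Donnell and K. Wimmer, KKL, Kruskal--Katona, and monotone nets, \emph{SIAM J. Comput.} 42 (2013), 2375--2399.

\bibitem{OAI} OpenAI, A sharp threshold bound for monotone graph properties, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. 23rd SODA} (2012), 373--387.

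\bibitem{Ros} R. Rossignol, Threshold for monotone symmetric properties through a logarithmic Sobolev inequality, \emph{Ann. Probab.} 34 (2006), 1707--1725.

\bibitem{Russo} L. Russo, An approximate zero-one law, \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 129--139.

\bibitem{Tal} M. Talagrand, On Russo's approximate zero-one law, \emph{Ann. Probab.} 22 (1994), 1576--1587.

\bibitem{Zeng} J. Zeng, Uniform asymptotics for the Kleitman--West problem, arXiv:2611.05162 (2026).

\end{thebibliography}

\end{document}
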